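\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\NCHO}{\mathrm{NCHO}}
\newcommand{\QRM}{\mathrm{QRM}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the special value formulas for \\ spectral zeta functions of quantum Rabi models \\ and non-commutative harmonic oscillators}
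\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakahama expressed the values at integers $n\ge 2$ of the spectral zeta functions of the one- and two-photon quantum Rabi models and of the non-commutative harmonic oscillator as series of explicit integrals. We give a short elementary proof under the same hypotheses. The series for all $n$ and all three models are derivatives of one trace identity. The integrands are traces of products of oscillator semigroups, and we read them off from a Gaussian eigenfunction of the product. \medskip

\noindent\textbf{Keywords}: quantum Rabi models; non-commutative harmonic oscillators; spectral zeta functions; Gaussians; fixed point formulas.

\noindent\textbf{2020 Mathematics Subject Classification}: 81Q10; 11M41; 47B10.
\end{abstract}

\section{Introduction}

The one- and two-photon \emph{quantum Rabi models} (1pQRM, 2pQRM) couple a two-level system to a harmonic oscillator, linearly and quadratically respectively; see \cite{B, N1}. The \emph{non-commutative harmonic oscillator} (NCHO) is a related system due to Parmeggiani and Wakayama \cite{PW}. Let $\ra=(x+\partial_x)/\sqrt2$ and $\ra^\dagger=(x-\partial_x)/\sqrt2$, and let
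$\sigma_1=\bigl[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr]$,
$\sigma_2=\bigl[\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\bigr]$,
$\sigma_3=\bigl[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr]$.
In the normalization of Nakahama \cite{N2}, the three Hamiltonians on $L^2(\BR)\otimes\BC^2$ are
\begin{align*}
\tH_{1\QRM}&:=\ra^\dagger\ra+g^2+g\sigma_1(\ra+\ra^\dagger)+\Delta\sigma_3+\varepsilon\sigma_1,\\
\tH_{2\QRM}&:=\cosh(2g)\bigl(\ra^\dagger\ra+\tfrac12\bigr)+\tfrac12\sinh(2g)\sigma_1(\ra^2+\ra^{\dagger2})+\Delta\sigma_3+\varepsilon\sigma_1,\\
\tH_\NCHO&:=\frac{\alpha+\beta}{2\sqrt{\alpha\beta(\alpha\beta-1)}}
\Bigl(\diag(\alpha,\beta)\bigl(\ra^\dagger\ra+\tfrac12\bigr)-\tfrac{i}{2}\sigma_2(\ra^2-\ra^{\dagger2})+2\eta\sqrt{\alpha\beta-1}\,\sigma_2\Bigr),
\end{align*}
with real parameters and $\alpha\beta>1$. We are concerned with the special values $\zeta(\rH;n,\lambda):=\Tr((\rH+\lambda)^{-n})$, $n\in\BZ_{\ge2}$, of their spectral zeta functions.

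The formulas involve the scalar oscillators
\begin{align*}
L^\flat_g&:=(\ra^\dagger+g)(\ra+g),\\
L^+_g&:=\cosh(2g)\bigl(\ra^\dagger\ra+\tfrac12\bigr)+\tfrac12\sinh(2g)(\ra^2+\ra^{\dagger2})=\tfrac12\bigl(e^{2g}x^2-e^{-2g}\partial_x^2\bigr),
\end{align*}
whose lowest eigenvalues are $\theta_\flat:=0$ and $\theta_+:=\frac12$. For $\bullet\in\{\flat,+\}$, $m\in\BZ_{\ge1}$ and $\lambda,\varepsilon\in\BC$ with $\lambda\pm\varepsilon+\theta_\bullet\notin-\BZ_{\ge0}$, put
\begin{align*}
R_m^\bullet(\lambda;g,\varepsilon)&:=\Tr\bigl(\bigl((L_g^\bullet+\varepsilon+\lambda)^{-1}(L_{-g}^\bullet-\varepsilon+\lambda)^{-1}\bigr)^m\bigr),\\
C^\bullet(\lambda,\varepsilon)&:=\max_{\pm,\ k\in\BZ_{\ge0}}|k+\lambda\pm\varepsilon+\theta_\bullet|^{-1},\\
Z_n^\bullet(\lambda,\varepsilon)&:=\zeta(n,\lambda+\varepsilon+\theta_\bullet)+\zeta(n,\lambda-\varepsilon+\theta_\bullet),
\end{align*}
where $\zeta(n,\lambda)=\sum_{k\ge0}(k+\lambda)^{-n}$. The next three statements are the main results of \cite{N2}, and our aim is to prove them simply.

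\begin{theorem}[{\cite[Theorem 1.1]{N2}}]\label{thm_series}
Let $n\in\BZ_{\ge2}$ and $\lambda\in\BC$.
\begin{enumerate}
\item Let $(\rH,\bullet)$ be $(\tH_{1\QRM},\flat)$ or $(\tH_{2\QRM},+)$. If $\lambda\pm\varepsilon+\theta_\bullet\notin-\BZ_{\ge0}$ and $|\Delta|C^\bullet(\lambda,\varepsilon)<1$, then $(\rH+\lambda)^{-n}$ is of trace class and
\[ \zeta(\rH;n,\lambda)=Z_n^\bullet(\lambda,\varepsilon)+\frac{(-1)^n}{(n-1)!}\sum_{m=1}^\infty\frac{\Delta^{2m}}{m}\,\partial_\lambda^nR_m^\bullet(\lambda;g,\varepsilon). \]
\item Put $\kappa:=\frac{\beta-\alpha}{\alpha+\beta}$ and $g:=\frac12\artanh\frac1{\sqrt{\alpha\beta}}$. If $\lambda\pm2\eta+\frac12\notin-\BZ_{\ge0}$ and $|\kappa\lambda|C^+(\lambda,2\eta)<1$, then $(\tH_\NCHO+\lambda)^{-n}$ is of trace class and
\[ \zeta(\tH_\NCHO;n,\lambda)=Z_n^+(\lambda,2\eta)+\frac{(-1)^n}{(n-1)!}\sum_{m=1}^\infty\frac{\kappa^{2m}}{m}\,\partial_\lambda^n\bigl(\lambda^{2m}R_m^+(\lambda;g,2\eta)\bigr). \]
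\end{enumerate}
\end{theorem}

For $u=(u_1,\ldots,u_{2m})\in(0,1)^{2m}$, write $u_{j+2m}:=u_j$ and $U:=u_1\cdots u_{2m}$, and define
\begin{gather*}
\Phi_m(u):=m(1+U)+\sum_{l=1}^{2m-1}(-1)^l\sum_{k=1}^{2m}u_k\cdots u_{k+l-1},\\
\Psi_m^g(u):=\tr\prod_{j=1}^{2m}\biggl(\begin{bmatrix}\cosh(2g)&(-1)^j\sinh(2g)\\(-1)^j\sinh(2g)&\cosh(2g)\end{bmatrix}\begin{bmatrix}u_j^{-1}&0\\0&u_j\end{bmatrix}\biggr),\\
F_m^\flat(u):=\frac{1}{1-U}\exp\biggl(-4g^2\frac{\Phi_m(u)}{1-U}\biggr),\qquad
F_m^+(u):=\frac1{\sqrt{\Psi_m^g(u)-2}}.
\end{gather*}
In all products of matrices or operators, the index increases from left to right.

\begin{theorem}[{\cite[Theorem 1.2]{N2}}]\label{thm_integral}
Let $\bullet\in\{\flat,+\}$, $g\in\BR$, $m\in\BZ_{\ge1}$, and let $\lambda,\varepsilon\in\BC$ satisfy $\Re\lambda-|\Re\varepsilon|+\theta_\bullet>0$. Then, with absolute convergence,
\[ R_m^\bullet(\lambda;g,\varepsilon)=\int_{[0,1]^{2m}}F_m^\bullet(u)\prod_{j=1}^{2m}u_j^{\lambda-(-1)^j\varepsilon-1}\,\rd u_j. \]
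\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{N2}}]\label{cor_main}
Let $(\rH,\bullet)$ be as in Theorem \ref{thm_series}\,(1). If $\Re\lambda-|\varepsilon|+\theta_\bullet>0$ and $|\Delta|<\bigl|\lambda-|\varepsilon|+\theta_\bullet\bigr|$, then for $n\in\BZ_{\ge2}$,
\[ \zeta(\rH;n,\lambda)=Z_n^\bullet(\lambda,\varepsilon)+\frac1{\Gamma(n)}\sum_{m=1}^\infty\frac{\Delta^{2m}}m\int_{[0,1]^{2m}}F_m^\bullet(u)(-\log U)^n\prod_{j=1}^{2m}u_j^{\lambda-(-1)^j\varepsilon-1}\,\rd u_j. \]
\end{corollary}

The only earlier proof of these statements that we know is the one in \cite{N2}. There, Theorem \ref{thm_series} comes from expanding the $n$-th power of a Neumann series and counting words up to cyclic shifts, with a second, longer count for NCHO. For Theorem \ref{thm_integral}, the operators are moved to the Fock space and to weighted Bergman spaces, where two complex Lie semigroups act. The character of one semigroup is computed by a contour integral, the structure and character of the other are quoted from \cite{FKKLR}, and convergence rests on H\"older's inequality for Schatten norms.

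The case of NCHO with $\lambda=\eta=0$ was treated earlier by Ichinose--Wakayama \cite{IW} for $n=2,3$ and by Kimoto--Wakayama \cite{KW} for all $n$. They use Mehler's kernel and $n$-dimensional Gaussian integrals, which lead to cyclic tridiagonal determinants. Wakayama--Zudilin \cite{WZ} recently evaluated those determinants by transfer matrices. For 1pQRM, an explicit heat kernel is due to Reyes-Bustos--Wakayama \cite{RW}.

Our proof stays in $L^2(\BR)$. Its background consists of the Hermite basis and the basic properties of Hilbert--Schmidt operators, and it has three steps.
\begin{enumerate}
\item We compute the trace of a difference of resolvents and then differentiate in $\lambda$. No power of a series is expanded, and the three models are handled together (Section \ref{sec_series}).
\item A product of oscillator semigroups maps Gaussians to Gaussians and has one of them as an eigenfunction. The derivatives of the family at this eigenfunction make the product triangular, so its trace is a geometric series (Lemmas \ref{lem_fixed} and \ref{lem_trace}). This replaces the representation theory, and it needs no integral kernels or Gaussian integrals.
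\item The Hilbert--Schmidt norm of a single factor $u^{L}$ is integrable at $u=1$. This alone justifies exchanging the trace and the integral.
\end{enumerate}

The underlying ideas are classical. Step 1 is a form of the logarithmic derivative formula for perturbation determinants \cite[Chapter IV]{GK}; for such determinants in Rabi models, see \cite{AC}. The trace formula in step 2 is a version of the Atiyah--Bott--Ruelle fixed point formula (see \cite[Section 4]{HR}), and triangularization at a fixed point is standard for composition operators \cite[Chapter 7]{CM}. The action of $2\times2$ matrices on Gaussians and the self-reproducing Gaussian are familiar from optical resonators \cite{KL}; see also \cite{H}. From \cite{N1,N2} we keep the algebraic reduction in Section \ref{subsec_form}, and as in \cite{IW,N2} we write resolvents as integrals of semigroups. Each of these is proved below in the form needed. We do not revisit the further results of \cite{N2} on the confluence limit and on Beukers-type integrals.

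\section{Preliminaries}

\subsection{Trace class and Hilbert--Schmidt operators}

We use the following standard facts \cite[Chapter III]{GK}. The trace of a trace class operator is the sum of its diagonal entries in any orthonormal basis, and $|\Tr A|\le\Vert A\Vert_{\Tr}$. For Hilbert--Schmidt operators $A,B$, we have $\Tr(AB)=\Tr(BA)$ and
\begin{equation}\label{eq_norms}
\Vert A\Vert_\op\le\Vert A\Vert_\HS,\qquad
\Vert AB\Vert_\HS\le\Vert A\Vert_\op\Vert B\Vert_\HS,\qquad
\Vert AB\Vert_{\Tr}\le\Vert A\Vert_\HS\Vert B\Vert_\HS.
\end{equation}

\begin{lemma}\label{lem_fixed}
Let $T$ be a trace class operator on a Hilbert space $\cH$. Let $f$ be a smooth curve in $\cH$, defined near $0\in\BR$, whose derivatives $f_k:=f^{(k)}(0)$, $k\ge0$, are linearly independent and span a dense subspace. If $Tf(z)=c(z)f(\mu z)$ for a smooth scalar function $c$ and some $0<\mu<1$, then
\[ \Tr T=\frac{c(0)}{1-\mu}. \]
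\end{lemma}

\begin{proof}
By the Leibniz rule, $Tf_k-c(0)\mu^kf_k$ lies in the span of $f_0,\ldots,f_{k-1}$. Hence $T$ is triangular, with diagonal entries $c(0)\mu^k$, in the orthonormal basis obtained from $(f_k)$ by the Gram--Schmidt process.
\end{proof}

\subsection{Semigroups acting on Gaussians}

Each differential operator on $\BR$ is understood as the closure of its restriction to Schwartz functions. The substitution $x\mapsto x+\sqrt2g$ turns $\ra^\dagger\ra$ into $L_g^\flat$, and $x\mapsto e^gx$ turns $\ra^\dagger\ra+\frac12$ into $L_g^+$. Thus $L=L_g^\bullet$ is self-adjoint, with simple eigenvalues $k+\theta_\bullet$, $k\in\BZ_{\ge0}$, and its eigenbasis consists of translated or dilated Hermite functions. If an $L^2$-differentiable curve of Schwartz functions satisfies $\dot f=-Lf$, then pairing with the eigenfunctions shows that $f(t)=e^{-tL}f(0)$ for $t\ge0$. We apply this to two families of Gaussians.

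First, for $z\in\BR$ let $E(z):=\exp(-x^2/2+\sqrt2xz-z^2/2)$. Since $\ra E=zE$ and $\ra^\dagger E=\partial_zE$, we have $L_g^\flat(e^{gz}E)=(z+g)\partial_z(e^{gz}E)$. Following the flow $\dot z=-(z+g)$ for the time $t=-\log u$, $0<u<1$, we obtain
\begin{equation}\label{eq_flow1}
u^{L_g^\flat}E(z)=e^{g(z'-z)}E(z'),\qquad\text{where }z'+g=u(z+g).
\end{equation}

Second, let $\delta\in\{0,1\}$ and $\nu:=\delta+\frac12$. For a column vector $v=(p,q)^{\mathsf T}$ with $p,q>0$, let
\[ E_\nu(v):=p^{-\nu}x^\delta e^{-\tau x^2/2},\qquad\tau:=q/p. \]
This is homogeneous of degree $-\nu$ in $v$. We have $\frac12x^2E_\nu=-p\,\partial_qE_\nu$ and $\frac12\partial_x^2E_\nu=(\frac12\tau^2x^2-\nu\tau)E_\nu=q\,\partial_pE_\nu$, so that
\begin{equation}\label{eq_generator}
-L_g^+E_\nu=(e^{-2g}q\,\partial_p+e^{2g}p\,\partial_q)E_\nu.
\end{equation}
Following the linear flow $\dot p=e^{-2g}q$, $\dot q=e^{2g}p$ for a time $t>0$, we obtain
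\begin{equation}\label{eq_flow2}
e^{-tL_g^+}E_\nu(v)=E_\nu(M_g(t)v),\qquad
M_g(t):=\begin{bmatrix}\cosh t&e^{-2g}\sinh t\\e^{2g}\sinh t&\cosh t\end{bmatrix}=e^{-g\sigma_3}e^{t\sigma_1}e^{g\sigma_3}.
\end{equation}

\subsection{A common form of the three Hamiltonians}\label{subsec_form}

Each Hamiltonian is unitarily equivalent to a self-adjoint operator
\begin{equation}\label{eq_form}
\rH=W^{-1/2}\begin{bmatrix}h_+&\Delta\\\Delta&h_-\end{bmatrix}W^{-1/2},\qquad W:=1+\kappa\sigma_1,\quad\Delta\in\BR,\quad-1<\kappa<1,
\end{equation}
with $h_\pm=L^\bullet_{\pm g}\pm\varepsilon$. It suffices to check this on Schwartz functions, which all the transformations below preserve. For the Rabi models, take $\kappa=0$ and conjugate by $S:=(\sigma_1+\sigma_3)/\sqrt2$, which exchanges $\sigma_1$ and $\sigma_3$.

For NCHO, take $\kappa,g$ as in Theorem \ref{thm_series}\,(2). We may assume $\alpha,\beta>0$, since changing both signs fixes $\kappa,g$ and conjugates $\tH_\NCHO$ by $\sigma_3$. Conjugation by $\exp(-\pi i\ra^\dagger\ra/4)$ replaces $\ra$ by $e^{\pi i/4}\ra$, and hence $-i(\ra^2-\ra^{\dagger2})$ by $\ra^2+\ra^{\dagger2}$. Multiply the resulting operator on both sides by the square root of $1+\kappa\sigma_3=\frac2{\alpha+\beta}\diag(\beta,\alpha)$. Since $\sinh(2g)=1/\sqrt{\alpha\beta-1}$ and $\cosh(2g)=\sqrt{\alpha\beta}\sinh(2g)$, this gives
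\[ \cosh(2g)\bigl(\ra^\dagger\ra+\tfrac12\bigr)+\sigma_2\bigl(\tfrac12\sinh(2g)(\ra^2+\ra^{\dagger2})+2\eta\bigr). \]
A constant unitary matrix that permutes the Pauli matrices cyclically takes $(\sigma_2,\sigma_3)$ to $(\sigma_3,\sigma_1)$. We arrive at (\ref{eq_form}) with $\Delta=0$ and $h_\pm=L^+_{\pm g}\pm2\eta$.

\section{Series expansion of the special values}\label{sec_series}

The expansion holds for any operator of the form (\ref{eq_form}).

\begin{theorem}\label{thm_abstract}
Let $h_\pm$ be self-adjoint operators with Hilbert--Schmidt resolvents $r_\pm:=(h_\pm+\lambda)^{-1}$, let $\rH$ be given by (\ref{eq_form}), and put $b:=\Delta+\kappa\lambda$. Let $\Omega$ be the open set of $\lambda\in\BC$ at which both resolvents exist and satisfy $|b|\,\Vert r_\pm\Vert_\op<1$. Then for $\lambda\in\Omega$ and $n\in\BZ_{\ge2}$, the operator $(\rH+\lambda)^{-n}$ is of trace class and
\[ \Tr\bigl((\rH+\lambda)^{-n}\bigr)=\Tr(r_+^n)+\Tr(r_-^n)+\frac{(-1)^n}{(n-1)!}\sum_{m=1}^\infty\frac1m\,\partial_\lambda^n\Bigl(b^{2m}\Tr\bigl((r_+r_-)^m\bigr)\Bigr). \]
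\end{theorem}

\begin{proof}
Put $D:=\diag(r_+,r_-)$ and $K:=-bD\sigma_1$. By the Neumann series for $r_\pm$, both are holomorphic on $\Omega$ in the Hilbert--Schmidt norm, with
\[ D'=-D^2,\qquad K'=-DK-\kappa D\sigma_1. \]
We have $W^{1/2}(\rH+\lambda)W^{1/2}=D^{-1}+b\sigma_1=D^{-1}(1-K)$ and $\Vert K\Vert_\op<1$. Hence $\rH+\lambda$ is invertible, and
\[ G:=W^{-1/2}(\rH+\lambda)^{-1}W^{1/2}=(1-K)^{-1}DW \]
is Hilbert--Schmidt. This proves the trace class assertion.

Since $\Vert K^kDW\Vert_{\Tr}\le\Vert K\Vert_\op^{k-1}\Vert K\Vert_\HS\Vert DW\Vert_\HS$, the series $G-DW=\sum_{k\ge1}K^k(D+\kappa D\sigma_1)$ converges in the trace norm, locally uniformly on $\Omega$. The block matrices $K^kD$ for odd $k$ and $K^kD\sigma_1$ for even $k$ are off-diagonal, so they have trace zero. By cyclicity of the trace and $K^2=b^2\diag(r_+r_-,r_-r_+)$, the other terms give
\begin{align*}
\Tr(G-DW)&=\sum_{m=1}^\infty\Tr\bigl(K^{2m-1}(KD+\kappa D\sigma_1)\bigr)=-\sum_{m=1}^\infty\Tr(K^{2m-1}K')\\
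&=-\sum_{m=1}^\infty\frac1{2m}\,\partial_\lambda\Tr(K^{2m})=-\sum_{m=1}^\infty\frac1m\,\partial_\lambda\Bigl(b^{2m}\Tr\bigl((r_+r_-)^m\bigr)\Bigr).
\end{align*}
By Weierstrass' theorem we may differentiate $n-1$ times, under the trace on the left and termwise on the right. As $G'=-G^2$ and $D'=-D^2$, the left side becomes $(-1)^{n-1}(n-1)!\Tr(G^n-D^nW)$. Finally, $\Tr(G^n)=\Tr((\rH+\lambda)^{-n})$ and $\Tr(D^nW)=\Tr(r_+^n)+\Tr(r_-^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_series}]
For $h_\pm=L_{\pm g}^\bullet\pm\varepsilon$, we have $\max_\pm\Vert r_\pm\Vert_\op=C^\bullet(\lambda,\varepsilon)$ and $\Tr(r_+^n)+\Tr(r_-^n)=Z_n^\bullet(\lambda,\varepsilon)$. By Section \ref{subsec_form}, part (1) is the case $b=\Delta$ of Theorem \ref{thm_abstract}, and part (2) is the case $b=\kappa\lambda$, $\varepsilon=2\eta$.
\end{proof}

\section{Integral expression of the coefficients}\label{sec_integral}

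Fix $m\ge1$ and $g\in\BR$. For $u\in(0,1)^{2m}$, put
\[ g_j:=(-1)^{j-1}g,\qquad T^\bullet(u):=\prod_{j=1}^{2m}u_j^{L^\bullet_{g_j}}. \]
This operator is of trace class, because it has at least two factors and
\begin{equation}\label{eq_HS}
\bigl\Vert u_j^{L^\bullet_{g_j}}\bigr\Vert_\HS=\Bigl(\sum_{k\ge0}u_j^{2(k+\theta_\bullet)}\Bigr)^{1/2}=\frac{u_j^{\theta_\bullet}}{(1-u_j^2)^{1/2}}.
\end{equation}

\begin{lemma}\label{lem_trace}
For $\bullet\in\{\flat,+\}$ and $u\in(0,1)^{2m}$, we have $\Tr T^\bullet(u)=F_m^\bullet(u)$.
\end{lemma}

\begin{proof}
\emph{The case $\bullet=\flat$.} By (\ref{eq_flow1}), the $k$-th factor moves the parameter of $E$ by the affine map $z\mapsto u_k(z+g_k)-g_k$. These maps have the periodic orbit
\[ z_k:=g_k(1-2s_k),\qquad s_k:=1-u_k+u_ku_{k+1}-u_ku_{k+1}u_{k+2}+\cdots. \]
Indeed, $z_{2m+1}=z_1$, and $s_k=1-u_ks_{k+1}$ gives $z_k+g_k=2g_ku_ks_{k+1}=u_k(z_{k+1}+g_k)$. Applying the factors from right to left, we find $T^\flat(u)E(z_1+z)=c(z)E(z_1+Uz)$, where $c$ is smooth and
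\[ \log c(0)=\sum_{k=1}^{2m}g_k(z_k-z_{k+1})=2\sum_{k=1}^{2m}g_kz_k=-4g^2\Bigl(\sum_{k=1}^{2m}s_k-m\Bigr)=-4g^2\frac{\Phi_m(u)}{1-U}. \]
The last equality uses $(1-U)s_k=1+\sum_{l=1}^{2m-1}(-1)^lu_k\cdots u_{k+l-1}$.

The $k$-th derivative of $E(z_1+z)$ at $z=0$ is $E(z_1)$ times a polynomial in $x$ of degree exactly $k$. These derivatives are therefore linearly independent, and they have the same span as a translated Hermite basis. Lemma \ref{lem_fixed} gives $\Tr T^\flat(u)=c(0)/(1-U)=F_m^\flat(u)$.

\smallskip
\emph{The case $\bullet=+$.} Put $t_j:=-\log u_j$ and $M:=\prod_{j=1}^{2m}M_{g_j}(t_j)$. By (\ref{eq_flow2}), $T^+(u)E_\nu(v)=E_\nu(Mv)$. Using cyclicity of the trace and then conjugating by $S$, we get
\[ \tr M=\tr\prod_{j=1}^{2m}\bigl(e^{-2g_j\sigma_3}e^{t_j\sigma_1}\bigr)=\tr\prod_{j=1}^{2m}\bigl(e^{-2g_j\sigma_1}e^{t_j\sigma_3}\bigr)=\Psi_m^g(u). \]
The $2\times2$ matrix $M$ has positive entries and determinant $1$. It thus has a positive eigenvector $v$ with an eigenvalue $\rho>1$, and a real eigenvector $w$ with eigenvalue $\rho^{-1}$. By homogeneity, for small real $z$,
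\[ T^+(u)E_\nu(v+zw)=E_\nu(\rho v+\rho^{-1}zw)=\rho^{-\nu}E_\nu(v+\rho^{-2}zw). \]

Since $v$ and $w$ are independent, $\tau=q/p$ has non-zero derivative along $v+zw$. So the $k$-th derivative of $E_\nu(v+zw)$ at $z=0$ is $E_\nu(v)$ times a polynomial in $x^2$ of degree exactly $k$. These derivatives are linearly independent, and they have the same span as the even ($\nu=\frac12$) or odd ($\nu=\frac32$) members of a dilated Hermite basis. By Lemma \ref{lem_fixed}, the trace of $T^+(u)$ on the corresponding parity subspace is
\begin{equation}\label{eq_sector}
\frac{\rho^{-\nu}}{1-\rho^{-2}},\qquad\text{where }\rho+\rho^{-1}=\Psi_m^g(u).
\end{equation}
The two traces add up to $(\rho^{1/2}-\rho^{-1/2})^{-1}=(\Psi_m^g(u)-2)^{-1/2}=F_m^+(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_integral}]
Put $\lambda_j:=\lambda-(-1)^j\varepsilon$, so that $\Re\lambda_j+\theta_\bullet>0$. Then
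\[ (L_{g_j}^\bullet+\lambda_j)^{-1}=\int_0^1u_j^{L_{g_j}^\bullet}\,u_j^{\lambda_j-1}\,\rd u_j. \]
Indeed, the integral converges absolutely in the Hilbert--Schmidt norm by (\ref{eq_HS}), and both sides agree on the eigenfunctions. By (\ref{eq_norms}), the multilinear form $\Tr(A_1\cdots A_{2m})$ is bounded by $\prod_j\Vert A_j\Vert_\HS$. It therefore commutes with these $2m$ integrals, and
\[ R_m^\bullet(\lambda;g,\varepsilon)=\Tr\prod_{j=1}^{2m}(L_{g_j}^\bullet+\lambda_j)^{-1}=\int_{[0,1]^{2m}}\Tr\bigl(T^\bullet(u)\bigr)\prod_{j=1}^{2m}u_j^{\lambda_j-1}\,\rd u_j, \]
with absolute convergence. Lemma \ref{lem_trace} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Here $C^\bullet(\lambda,\varepsilon)^{-1}=\bigl|\lambda-|\varepsilon|+\theta_\bullet\bigr|$, so Theorem \ref{thm_series} applies. The integral in Theorem \ref{thm_integral} depends on $\lambda$ through the factor $U^\lambda$ and converges absolutely on an open half-plane. Hence $(-\partial_\lambda)^n$ may be applied under the integral sign, where it produces $(-\log U)^n$.
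\end{proof}

\begin{remark}
The same argument gives the variants of the two theorems found in the body of \cite{N2}.
\begin{enumerate}
\item The reductions of 2pQRM and NCHO preserve parity, so Theorem \ref{thm_abstract} applies to even and odd functions separately. For the even part minus the odd part, (\ref{eq_sector}) replaces $F_m^+$ by $(\Psi_m^g+2)^{-1/2}$, as in \cite[Corollaries 3.4 and 4.4]{N2}.
\item For $\nu>0$, consider the Hilbert space of holomorphic functions on the disc $|y|<1$ with reproducing kernel $(1-y\bar\xi)^{-\nu}$. In \cite[Theorems 3.2 and 4.1\,(2)]{N2}, the role of $L_g^+$ is played by
\[ \cosh(2g)(2y\partial_y+\nu)+\sinh(2g)\bigl((1+y^2)\partial_y+\nu y\bigr) \]
on this space. This operator is conjugate to $2y\partial_y+\nu$ by a unitary M\"obius substitution, so its eigenvalues are $2k+\nu$ and Theorem \ref{thm_abstract} applies. It satisfies (\ref{eq_generator}) with $E_\nu(v):=(p(1-y)+q(1+y))^{-\nu}$, which is a multiple of the kernel at $\xi=\frac{p-q}{p+q}$. A function is orthogonal to the derivatives of $E_\nu(v+zw)$ at $z=0$ of orders less than $k$ exactly when it vanishes to order at least $k$ at $\xi$. So Lemma \ref{lem_fixed} applies again, and the integrand is (\ref{eq_sector}) for every $\nu>0$.
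\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} G. Asadi Cordshooli, Structural spectral determinants for coupled quantum systems. Preprint (2026), arXiv:2611.39379.

\bibitem{B} D. Braak, Integrability of the Rabi model. Phys. Rev. Lett. \textbf{107} (2011), 100401.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}. CRC Press, 1995.

\bibitem{FKKLR} J. Faraut, S. Kaneyuki, A. Kor\'anyi, Q.-k. Lu and G. Roos, \emph{Analysis and Geometry on Complex Homogeneous Domains}. Progr. Math. 185, Birkh\"auser, 2000.

\bibitem{GK} I. C. Gohberg and M. G. Kre\u{\i}n, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. Transl. Math. Monogr. 18, Amer. Math. Soc., 1969.

\bibitem{HR} J. Hilgert and F. Rilke, Meromorphic continuation of dynamical zeta functions via transfer operators. arXiv:math/0701097.

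\bibitem{H} R. Howe, The oscillator semigroup. In \emph{The Mathematical Heritage of Hermann Weyl}, Proc. Sympos. Pure Math. 48, Amer. Math. Soc., 1988, 61--132.

\bibitem{IW} T. Ichinose and M. Wakayama, Special values of the spectral zeta function of the non-commutative harmonic oscillator and confluent Heun equations. Kyushu J. Math. \textbf{59} (2005), 39--100.

\bibitem{KW} K. Kimoto and M. Wakayama, Ap\'ery-like numbers for non-commutative harmonic oscillators and automorphic integrals. Ann. Inst. Henri Poincar\'e D \textbf{10} (2023), arXiv:1905.01775.

\bibitem{KL} H. Kogelnik and T. Li, Laser beams and resonators. Appl. Opt. \textbf{5} (1966), 1550--1567.

\bibitem{N1} R. Nakahama, Equivalence between non-commutative harmonic oscillators and two-photon quantum Rabi models. arXiv:2405.19814.

\bibitem{N2} R. Nakahama, Special values of spectral zeta functions of one-, two-photon quantum Rabi models and non-commutative harmonic oscillators. Preprint (2026), arXiv:2602.01628.

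\bibitem{PW} A. Parmeggiani and M. Wakayama, Oscillator representations and systems of ordinary differential equations. Proc. Natl. Acad. Sci. USA \textbf{98} (2001), 26--30.

\bibitem{RW} C. Reyes-Bustos and M. Wakayama, Heat kernel for the quantum Rabi model. arXiv:1906.09597.

\bibitem{WZ} M. Wakayama and W. Zudilin, Combinatorics of noncommutative harmonic oscillator determinant. Preprint (2026), arXiv:2611.07626.

\end{thebibliography}

\end{document}
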